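# Projections in full and reduced magic square C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura, Ogawa and Takeuchi computed the ordered K-theory of the magic square C\*-algebra $A(4)$. We compute it for every size $n$, for both the full algebra $A(n)$ and the reduced algebra $A_r(n)$. We classify projections up to Murray–von Neumann equivalence over $A(4)$ and over $A_r(n)$ for $n\ge5$, and we show that cancellation fails in $A(n)$ for $n\ge 8$. The main step is that $A_r(n)$ is selfless for all $n\ge5$. In particular it is simple, with a unique trace, stable rank one and strict comparison. This includes the cases $n=5,6,7$ of the simplicity and factoriality problem for the quantum permutation group $S_n^+$.

## 1. Introduction

Let $A(n)=C(S_n^+)$ be the universal unital C\*-algebra generated by projections $p_{ij}$, $1\le i,j\le n$, such that every row and column of $u_n=(p_{ij})$ sums to $1$ [Wa]. Its Haar state $h$ is a trace, and $h(p_{ij})=1/n$. Let $A_r(n)$ be the image of $A(n)$ in the GNS representation of $h$, and put $L^\infty(S_n^+)=A_r(n)''$. One has $A_r(n)=A(n)$ exactly when $n\le 4$ [Ba].

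For a unital C\*-algebra $B$, let $V(B)$ be the monoid of Murray–von Neumann classes of projections in matrix algebras over $B$. We say that $B$ has *cancellation* if $V(B)\to K_0(B)$ is injective.

### Previous results

1. Voigt [Vo] proved that, for $n\ge4$, the map $A(n)\to A_r(n)$ is an isomorphism on K-groups. He also proved that $K_0(A(n))\cong\mathbb Z^{n^2-2n+2}$ is generated by the $[p_{ij}]$, and that $K_1(A(n))\cong\mathbb Z$.

2. Katsura, Ogawa and Takeuchi [KOT, Theorem C] proved that $K_0(A(4))_+$ is the monoid generated by the $[p_{ij}]$, and that $[u_4]$ generates $K_1(A(4))$. They deduced that $[u_n]$ generates $K_1(A(n))$ for all $n\ge4$.

3. Brannan [Br] proved that, for $n\ge8$, the algebra $A_r(n)$ is simple with a unique trace and $L^\infty(S_n^+)$ is a full $\mathrm{II}_1$ factor. He records the conjecture, with reference to [BC], that this holds for all $n\ge5$.

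4. Robert [Ro] introduced *selfless* C\*-algebras; the definition is recalled in Section 5. Selflessness is known for many reduced group C\*-algebras [AGKP], for many reduced free products [HKR], and for the reduced free unitary quantum groups [HKPR].

### New results

**Theorem 1.**

**(a)** Let $n\ge4$ and $x=\sum m_{ij}[p_{ij}]\in K_0(A(n))$, with $m_{ij}\in\mathbb Z$. Then
$$x\ge0\iff \sum_j m_{\sigma(j)j}\ge0\ \text{ for all }\sigma\in S_n\iff x\text{ is a sum of classes }[p_{ij}].$$

**(b)** $A(4)$ has cancellation. Every projection in a matrix algebra over $A(4)$ is Murray–von Neumann equivalent to a direct sum of generators $p_{ij}$. The map $U(A(4))/U_0(A(4))\to K_1(A(4))$ is an isomorphism.

**(c)** For $n\ge8$, the projections $\bigoplus_{i\le4<j}p_{ij}$ and $\bigoplus_{j\le4<i}p_{ij}$ have the same class in $K_0(A(n))$ but are not equivalent. Thus $A(n)$ does not have cancellation.

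**Theorem 2.** Let $n\ge5$.

**(a)** $(A_r(n),h)$ is selfless. In particular, $A_r(n)$ is simple and has a unique tracial state, stable rank one and strict comparison. Moreover, $L^\infty(S_n^+)$ is a full $\mathrm{II}_1$ factor.

**(b)** $A_r(n)$ has cancellation, and
$$V(A_r(n))\cong K_0(A_r(n))_+=\{0\}\cup\Big\{\sum m_{ij}[p_{ij}]:\ m_{ij}\in\mathbb Z,\ \sum m_{ij}>0\Big\}.$$
The map $U(A_r(n))/U_0(A_r(n))\to K_1(A_r(n))\cong\mathbb Z$ is an isomorphism.

Theorem 1(a) extends the positive cone computation of [KOT] from $n=4$ to all $n$. Theorem 1(b) strengthens [KOT, Theorem C] from stable classes to the projections and unitaries themselves. Theorem 1(c) shows that this strengthening does not hold for all $n$. We do not decide cancellation for the full algebras $A(5)$, $A(6)$ and $A(7)$.

In Theorem 2, simplicity, uniqueness of the trace and the statement about $L^\infty(S_n^+)$ are Brannan's for $n\ge8$. To our knowledge they are new for $n=5,6,7$, and the other assertions, apart from Voigt's computation of the K-groups, are new for every $n\ge5$.

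Theorem 2 rests on a spectral gap estimate (Theorem 3) and a general criterion for selflessness (Theorem 5).

## 2. Proof of Theorem 1(a) and (c)

**Proof of (a).** Each $\sigma\in S_n$ defines a character $\chi_\sigma$ of $A(n)$ by $\chi_\sigma(p_{ij})=1_{\{i=\sigma(j)\}}$. If $x\ge0$, then $\sum_jm_{\sigma(j)j}=(\chi_\sigma)_*(x)\ge0$.

Suppose next that $t=\min_\sigma\sum_jm_{\sigma(j)j}\ge0$. Egerváry's duality theorem for the assignment problem [Sch, Chapter 17] gives integers $a_i,b_j$ such that
$$a_i+b_j\le m_{ij}\ \text{ for all }i,j,\qquad \sum_i a_i+\sum_j b_j=t.$$
The classes in any row or column of $u_n$ sum to $[1]$. Hence
$$x=\sum_{i,j}(m_{ij}-a_i-b_j)[p_{ij}]+t\sum_j[p_{1j}],$$
which is a sum of classes $[p_{ij}]$. Finally, any such sum is positive. ∎

**Proof of (c).** Let $v=(p_{ij})_{i,j\le4}\in M_4(A(n))$. Distinct entries in a row or column of $u_n$ are orthogonal. So $v$ is a partial isometry, and
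$$1-vv^*=\operatorname{diag}\Big(\sum_{j>4}p_{ij}\Big)_{i\le4},\qquad 1-v^*v=\operatorname{diag}\Big(\sum_{i>4}p_{ij}\Big)_{j\le4}.$$
These two projections have the same class in $K_0$. They are equivalent to the two projections in the statement.

Suppose that some $w\in M_4(A(n))$ satisfies $ww^*=1-vv^*$ and $w^*w=1-v^*v$. Then $v+w$ is unitary.

The transpose $u_4^{\mathrm T}$ satisfies the magic square relations, and it equals $u_4^*$. So there is a unital homomorphism $\pi:A(n)\to A(4)$ with
$$\pi(u_n)=u_4\oplus u_4^*\oplus1_{n-8}.$$
Since $[u_n]$ generates $K_1(A(n))$, we get $K_1(\pi)=0$.

On the other hand, $\pi(v)=u_4$ is unitary, so $\pi(w)=0$. Thus $K_1(\pi)[v+w]=[u_4]\ne0$, a contradiction. ∎

## 3. Proof of Theorem 1(b)

Identify $\mathbb R^4$ with the quaternions. Let $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, and let $G\subset SO(4)$ be the group of maps $x\mapsto axb^{-1}$ with $a,b\in Q_8$. These are the matrices $\pm U_{i,j}$ of [KOT]. Theorem B of that paper says that
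$$A(4)\cong\{F\in C(S^3,M_4(\mathbb C)):\ F(gx)=gF(x)g^{-1}\text{ for all }g\in G,\ x\in S^3\}.$$

**The orbit space.** The group $G$ consists of signed permutation matrices. Triangulate $S^3$ by radially projecting the barycentric subdivision of the boundary of the cross-polytope. Then $G$ acts simplicially, and the stabilizer $G_\Delta$ of a simplex $\Delta$ fixes its linear span pointwise. Hence $G_\Delta$ is trivial if $\dim\Delta\ge2$. If $\dim\Delta=1$, it embeds in $SO(2)$ and so is abelian. The cellular cochains of $X=S^3/G$ are the $G$-invariant simplicial cochains of $S^3$.

We claim that $H^2(X;\mathbb Z)=0$. Any $a,b\in Q_8\setminus\{\pm1\}$ are conjugate in $S^3$, so $x\mapsto axb^{-1}$ has a fixed point on $S^3$. Such pairs $(a,b)$ generate $Q_8\times Q_8$, because $(a,\mathbf i)(a',-\mathbf i)=(aa',1)$, and similarly in the second coordinate.

By Armstrong's theorem [Ar], $\pi_1(X)$ is the quotient of $G$ by the subgroup generated by the elements with a fixed point. So $\pi_1(X)=1$. Also $H_2(X;\mathbb Q)\cong H_2(S^3;\mathbb Q)^G=0$. The claim follows from the universal coefficient theorem.

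**Projections.** Let $P,P'\in M_k(A(4))$ be projections with the same class in $K_0$. Their ranges are $G$-equivariant Hermitian vector bundles $\mathcal E,\mathcal E'$ on $S^3$. It suffices to find an equivariant unitary isomorphism $f:\mathcal E\to\mathcal E'$. Extended by zero, such an $f$ is a partial isometry in $M_k(A(4))$ from $P$ to $P'$.

Evaluation at $x$ maps $A(4)$ into the finite-dimensional algebra $\operatorname{End}_{G_x}(\mathbb C^4)$, which has cancellation. So $\mathcal E_x\cong\mathcal E'_x$ as unitary representations of $G_x$. We may assume that their common dimension $r$ is positive.

Choose such an isomorphism at one vertex in each orbit, and extend equivariantly to all vertices. Over an edge $\Delta$, both bundles are $G_\Delta$-equivariantly trivial. The $G_\Delta$-equivariant unitaries between the fibres form a space homeomorphic to a product of unitary groups, which is connected. So $f$ extends equivariantly over the 1-skeleton.

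For an oriented triangle $\Delta$, trivialize both bundles over $\Delta$, and let $o_f(\Delta)$ be the winding number of $\det f$ along $\partial\Delta$. This does not depend on the trivializations, and it is $G$-invariant. Trivializing over a tetrahedron shows that $o_f$ is a cocycle. Since $H^2(X;\mathbb Z)=0$, we have $o_f=d\lambda$ for an invariant integral 1-cochain $\lambda$.

On one edge $\Delta$ in each orbit, compose $f$ with a based loop of $G_\Delta$-equivariant unitaries whose determinant has winding number $-\lambda(\Delta)$. Such a loop exists because $G_\Delta$ is abelian, so the fibre has a one-dimensional summand. After extending this change equivariantly, we have $o_f=0$.

The determinant induces an isomorphism $\pi_1(U(r))\cong\mathbb Z$, and $\pi_2(U(r))=0$. Moreover, $G$ permutes the triangles and the tetrahedra freely. Hence $f$ extends equivariantly over $S^3$.

This proves cancellation. Together with part (a), it shows that every projection is equivalent to a direct sum of generators.

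**Unitaries.** The unitary group of $M_k(A(4))$ is the space of equivariant maps from $S^3$ to $Y_k=U(\mathbb C^4\otimes\mathbb C^k)$. For $H=G_\Delta$ we have $Y_k^H\cong\prod_\nu U(k\nu)$, where $\nu$ runs through the multiplicities of the irreducible representations of $H$ in $\mathbb C^4$.

For $r'\ge r$, the pair $(U(r'),U(r))$ is $2r$-connected. So $(Y_{k+1}^H,Y_k^H)$ is always 2-connected, and it is 8-connected if $H$ is trivial. In every case it is $(\dim\Delta+1)$-connected.

Working one orbit of cells at a time, we can therefore deform any equivariant map $S^3\to Y_{k+1}$ into $Y_k$. In the same way, any equivariant homotopy whose ends lie in $Y_k$ can be deformed into $Y_k$ with its ends fixed. So $\pi_0U(M_k(A(4)))\to\pi_0U(M_{k+1}(A(4)))$ is bijective for all $k\ge1$. ∎

## 4. The spectral gap

Fix $n\ge5$. Write $\|a\|_2=h(a^*a)^{1/2}$ and
$$\Phi(a)=\sum_{i,j}p_{ij}\,a\,p_{ij}.$$
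Note that $\Phi(1)=n$. For $I,J\in\{1,\dots,n\}^k$, put $p_{IJ}=p_{i_1j_1}\cdots p_{i_kj_k}$.

**Theorem 3.** Let $a\in A_r(n)$.

**(i)** If $h(a)=0$, then $\|\Phi(a)\|_2\le4\|a\|_2$.

**(ii)** For every $k$, we have $\sum_{I,J\in\{1,\dots,n\}^k}|h(ap_{IJ})|^2\le4^k\|a\|_2^2$.

Operators of this kind were used by Vaes and Vergnioux [VV] and by Brannan [Br]. Part (i) is analogous to the result of Fima and Vergnioux [FV] on the adjoint representation of $O_n^+$. Our proof is a Schur test, carried out in Jones's loop model for the annular Temperley–Lieb category [J1, J2].

### 4.1. The loop model

Put $\delta=\sqrt n=q+q^{-1}$ with $0<q<1$, and $[r]=(q^{-r}-q^r)/(q^{-1}-q)$.

Consider the star graph with centre $0$ and leaves $1,\dots,n$. Put $\mu(0)=\delta$ and $\mu(i)=1$ for $i\ge1$, so that $\sum_{w\sim v}\mu(w)=\delta\mu(v)$ for every vertex $v$.

For even $m\ge0$, let $E_m$ be the Hilbert space with orthonormal basis the closed walks $(v_0,\dots,v_m)$, where $v_m=v_0$. For $1\le j\le m-1$, define $c_j:E_m\to E_{m-2}$ by
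$$c_j(v_0,\dots,v_m)=1_{\{v_{j-1}=v_{j+1}\}}\sqrt{\frac{\mu(v_j)}{\mu(v_{j-1})}}\;(v_0,\dots,v_{j-1},v_{j+2},\dots,v_m).$$
These maps satisfy
$$c_jc_j^*=\delta,\qquad c_jc_{j\pm1}^*=1,\qquad c_ic_j=c_{j-2}c_i\ \text{ and }\ c_ic_j^*=c_{j-2}^*c_i\quad(i\le j-2).\tag{1}$$
So Temperley–Lieb diagrams with loop value $\delta$ act on the spaces $E_m$, and $c_j$ is the cap joining the points $j$ and $j+1$.

Put $H_m=\bigcap_j\ker c_j\subset E_m$, with $H_0=E_0$. The orthogonal projection onto $H_m$ is the Jones–Wenzl idempotent $P_m$, which is a linear combination of diagrams. We use the standard partial trace formula [KL]: closing the leftmost or rightmost strand of $P_r$ gives $\frac{[r+1]}{[r]}P_{r-1}$.

A *cup diagram* is a product of operators $c_j^*$, possibly empty. By induction on $m$, the space $E_m$ is spanned by the vectors $S\xi$, where $\xi\in H_l$ and $S:E_l\to E_m$ is a cup diagram.

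Every diagram other than an identity has a cap or a cup on two adjacent points. Hence, for $\xi\in H_l$ and $\xi'\in H_{l'}$, the inner product $\langle S\xi,S'\xi'\rangle$ vanishes if $l\ne l'$. If $l=l'$, it equals $\langle\xi,\xi'\rangle$ times a scalar depending only on $S$ and $S'$. This gives an orthogonal decomposition
$$E_m\cong\bigoplus_{l\le m}L_{m,l}\otimes H_l,\qquad\dim L_{m,l}\le2^m,\tag{2}$$
in which diagrams act on the multiplicity spaces $L_{m,l}$ only. The dimension bound holds because a cup diagram is determined by the set of left endpoints of its cups. We call the $l$-th summand *level $l$*, and write $v^{(l)}$ for the component of $v\in E_m$ in it.

Call a family $X=(X_m)$, with $X_m\in B(E_m)$, *natural* if it commutes with all $c_j$ and $c_j^*$. The natural families are exactly those of the form $\bigoplus_l1\otimes X^{(l)}$ with $X^{(l)}\in B(H_l)$. In particular, an inequality between self-adjoint natural families can be checked on the spaces $H_l$.

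We need a formula for the second highest level. Let $T_k$ be the $k\times k$ tridiagonal matrix with $\delta$ on the diagonal and $1$ next to it. Then $\det T_k=[k+1]$, so by Cramer's rule
$$(T_k^{-1})_{11}=(T_k^{-1})_{kk}=\frac{[k]}{[k+1]},\qquad|(T_k^{-1})_{1k}|=\frac1{[k+1]}.\tag{3}$$
Level $r$ of $E_{r+2}$ is the range of the map $Z:H_r^{\oplus(r+1)}\to E_{r+2}$ given by $Z(\xi_j)=\sum_jc_j^*\xi_j$. By (1), $Z^*Z=T_{r+1}\otimes1$. The projection onto the range is $Z(Z^*Z)^{-1}Z^*$, so
$$\|v^{(r)}\|^2=\sum_{i,j=1}^{r+1}(T_{r+1}^{-1})_{ij}\,\langle P_rc_jv,P_rc_iv\rangle\qquad(v\in E_{r+2}).\tag{4}$$

Finally, define $\gamma:E_m\to E_{m+2}$ by
$$\gamma(v_0,\dots,v_m)=\sum_{w\sim v_0}\sqrt{\frac{\mu(w)}{\mu(v_0)}}\;(w,v_0,\dots,v_m,w).$$
The definitions give
$$\gamma^*\gamma=\delta,\qquad c_{j+1}\gamma=\gamma c_j,\qquad c_{j+1}^*\gamma=\gamma c_j^*.\tag{5}$$
So $\gamma^*X\gamma$ is natural whenever $X$ is.

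For $m\ge2$, the operators $c_1\gamma$ and $c_{m+1}\gamma$ on $E_m$ move the base point of a closed walk one step forward and one step backward, respectively. They are therefore unitary. On $E_0$, the operator $c_1\gamma$ is the adjacency matrix $\mathsf A$ of the star, whose eigenvalues are $0$ and $\pm\delta$.

### 4.2. The key inequality

Let $Q$ be the projection of $E_0$ onto $\ker\mathsf A$. Let $W$ be the natural family with
$$W^{(0)}=Q,\qquad W^{(l)}=q^{l/2}\cdot1\quad(l\ge2).$$

**Lemma 4.** $\gamma^*W\gamma\le2W$.

**Proof.** We check this on each $H_m$.

On $E_2$ we have $W=q(1-\delta^{-1}c_1^*c_1)+\delta^{-1}c_1^*Qc_1$. Hence on $H_0$,
$$\gamma^*W\gamma=q(\delta-\delta^{-1}\mathsf A^2)+\delta^{-1}\mathsf AQ\mathsf A=q\delta\,Q=(1+q^2)Q\le2Q.$$

Now let $m\ge2$, let $\xi\in H_m$ be a unit vector, and put $\zeta=\gamma\xi$. By (5), $\|\zeta\|^2=\delta$ and $c_j\zeta=0$ for $2\le j\le m$. The vectors $\xi_1=c_1\zeta$ and $\xi_2=c_{m+1}\zeta$ have norm one. By (1),
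$$c_j\xi_1=0\quad(1\le j\le m-2),\qquad c_j\xi_2=0\quad(2\le j\le m-1),\qquad c_{m-1}\xi_1=c_1\xi_2=:\eta.$$
Formulas (3) and (4) give
$$\|\xi_1^{(m-2)}\|^2=\|\xi_2^{(m-2)}\|^2=\frac{[m-1]}{[m]}\|P_{m-2}\eta\|^2=:z.$$
Thus $0\le z\le1$, and $\|P_m\xi_i\|^2\le1-z$ for $i=1,2$.

*Level $m$.* Applying (3) and (4) to $\zeta$ gives
$$\|\zeta^{(m)}\|^2\le2\,\frac{[m+1]+1}{[m+2]}\,(1-z).$$
Write $q=e^{-t}$. Then
$$\frac{[m+1]+1}{[m+2]}=\frac{\cosh(mt/2)}{\cosh(mt/2+t)}.$$
This decreases in $m$, and it equals $\delta/(n-2)$ at $m=2$.

If $n=5$, then $q=(\sqrt5-1)/2$ and $2\delta/(n-2)=2\sqrt5/3<3/2<1+q$. If $n\ge6$, then $2\delta/(n-2)\le3/\delta\le1+1/\delta\le1+q$. In both cases
$$\|\zeta^{(m)}\|^2\le(1+q)(1-z).\tag{6}$$

*Lower levels.* Let $F=1\otimes P_m\otimes1$, the projection of $E_{m+2}$ onto $\bigcap_{j=2}^m\ker c_j$. It preserves levels, and $F\zeta=\zeta$.

Let $S$ be a cup diagram with values in $E_{m+2}$ such that $FS\ne0$. Then every innermost cup of $S$ is $\{1,2\}$ or $\{m+1,m+2\}$, and no cup can enclose either of these. So if $S$ has at least two cups, it must be $S_0=c_1^*c_{m-1}^*$.

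It follows that $\zeta^{(l)}=0$ for $l<m-2$, and that $\zeta^{(m-2)}$ is the projection of $\zeta$ onto $FS_0H_{m-2}$. Two applications of the partial trace formula give $S_0^*FS_0=\frac{[m+1]}{[m-1]}P_{m-2}$. Also $S_0^*F\zeta=\eta$. Therefore
$$\|\zeta^{(m-2)}\|^2=\frac{[m-1]}{[m+1]}\|P_{m-2}\eta\|^2=\frac{[m]}{[m+1]}\,z\le qz.\tag{7}$$
The last step uses $[m+1]=q^{-1}[m]+q^m$.

*Conclusion.* Using $Q\le1$, then $\|\zeta\|^2=\delta$, and then (6) and (7), we get
$$\begin{aligned}
q^{-m/2}\langle W\zeta,\zeta\rangle
&\le q\|\zeta^{(m+2)}\|^2+\|\zeta^{(m)}\|^2+q^{-1}\|\zeta^{(m-2)}\|^2\\
&=q\delta+(1-q)\|\zeta^{(m)}\|^2+(q^{-1}-q)\|\zeta^{(m-2)}\|^2\\
&\le(1+q^2)+(1-q^2)(1-z)+(1-q^2)z=2.
\end{aligned}$$
This is the required inequality on $H_m$. ∎

### 4.3. Proof of Theorem 3

Write $E_m=E_m^+\oplus E_m^-$, where $E_m^+$ is spanned by the walks based at the centre. The maps $c_j$ respect this decomposition. Identify $E_{2k}^+$ with $(\mathbb C^n)^{\otimes k}$ by
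$$(0,i_1,0,\dots,i_k,0)\longleftrightarrow e_I=e_{i_1}\otimes\dots\otimes e_{i_k}.$$
Up to scalars, $c_{2j-1}$ applies $e_i\mapsto1$ in the $j$-th leg, and $c_{2j}$ applies $e_i\otimes e_{i'}\mapsto1_{\{i=i'\}}e_i$ in legs $j$ and $j+1$. By the magic square relations, these maps and their adjoints intertwine the unitaries $u_n^{\otimes k}=(p_{IJ})_{I,J}$. Also
$$\gamma^2e_I=\sum_ie_i\otimes e_I\otimes e_i.\tag{8}$$

By Banica's theorem ([Ba]; see [Br, §§3.1–3.2]), the restrictions $u^{(k)}$ of $u_n^{\otimes k}$ to $H_{2k}\cap E_{2k}^+$ are pairwise inequivalent irreducible unitary representations of $S_n^+$. By Schur orthogonality, their matrix coefficients in orthonormal bases form an orthogonal family in $L^2(h)$. Each coefficient has norm at most $1$.

For $a\in A_r(n)$, let $X_{2k}$ act as the matrix $(h(ap_{IJ}))_{I,J}$ on $E_{2k}^+$ and as $0$ on $E_{2k}^-$. The family $X$ is natural, and $X^{(2k)}$ is obtained by applying $h(a\,\cdot)$ to the coefficients of $u^{(k)}$. Bessel's inequality gives $\sum_l\|X^{(l)}\|_{\mathrm{HS}}^2\le\|a\|_2^2$. By (2),
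$$\sum_{I,J}|h(ap_{IJ})|^2=\sum_l\dim L_{2k,l}\;\|X^{(l)}\|_{\mathrm{HS}}^2\le4^k\|a\|_2^2.$$
This proves (ii).

For (i), let $a$ be a polynomial in the $p_{ij}$ with $h(a)=0$. Then $X^{(0)}=0$. Also $X^{(l)}=0$ for all large $l$, by Schur orthogonality. So there is a constant $C_a$, independent of $m$, such that
$$|\langle X_mv,v'\rangle|\le C_a\|W^{1/2}v\|\,\|W^{1/2}v'\|\qquad(v,v'\in E_m).$$
Iterating Lemma 4 and using $W\le1$ gives $\|W^{1/2}\gamma^{2N}e_I\|^2\le4^N$. By (8),
$$|h(a\,\Phi^N(p_{IJ}))|=|\langle X\gamma^{2N}e_J,\gamma^{2N}e_I\rangle|\le C_a4^N.$$
Since $a^*$ is a linear combination of elements $p_{IJ}$, we obtain $h(a\,\Phi^N(a^*))=O(4^N)$ as $N\to\infty$.

On $L^2(h)$, the operator $\Phi$ is the sum of the orthogonal projections $x\mapsto p_{ij}xp_{ij}$, so it is bounded and positive. The moment bound shows that its spectral measure at the vector $a^*$ is supported in $[0,4]$. These vectors are dense in $L^2(h)\ominus\mathbb C1$, so the spectral projection $1_{(4,\infty)}(\Phi)$ vanishes on that space. This proves (i). ∎

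## 5. A criterion for selflessness

Let $B\ne\mathbb C$ be a unital C\*-algebra with a faithful tracial state $\tau$. All free products below are reduced, and we also write $\tau$ for the free product trace.

The pair $(B,\tau)$ is *selfless* if the diagonal embedding of $B$ in some norm ultrapower $B^\omega$ extends to a trace-preserving embedding of $B*B$. We use two results of Robert.

- **[Ro, Theorem 2.6].** It suffices to find such an extension to $B*D$ for one unital C\*-algebra $D\ne\mathbb C$ with a faithful trace.
- **[Ro, Theorem 3.1].** If $(B,\tau)$ is selfless, then $B$ is simple, has stable rank one, has $\tau$ as its only tracial state, and has strict comparison with respect to $\tau$.

**Theorem 5.** Let $B$ be a unital C\*-algebra with a faithful tracial state $\tau$. Suppose $B$ is generated by self-adjoint elements $b_1,\dots,b_r$ with $\sum_i b_i^2=1$. Write $b_I=b_{i_1}\cdots b_{i_N}$ for a word $I$ of length $|I|=N$, and let $\mathcal B_k=\operatorname{span}\{b_I:|I|\le k\}$. Assume there are constants $C,\alpha>0$ and $0<\theta<1$ such that:

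- **(RD)** $\|x\|\le C(1+k)^\alpha\|x\|_2$ for all $k$ and all $x\in\mathcal B_k$;
- **(G1)** $\|\sum_ib_ixb_i\|_2\le\theta\|x\|_2$ for all $x\in B$ with $\tau(x)=0$;
- **(G2)** $\sum_{|I|=N}|\tau(b_Ix)|^2\le\theta^N\|x\|_2^2$ for all $N$ and all $x\in B$.

Then $(B,\tau)$ is selfless.

Rapid decay and spectral gap were combined to prove simplicity in [VV] and [Br], and in a general setting in [AJW]. The use of rapid decay to pass from quantitative freeness to selflessness comes from [AGKP] and [HKR]. We produce the free element as a Gaussian random sum, in the spirit of the intrinsic freeness principle of [BBvH].

**Proof.** Condition (G2) with $N=1$ and $x=1$ shows that $B\ne\mathbb C$. Let $s$ be a standard semicircular element, regarded in $B*C^*(1,s)$.

**Step 1: the random elements.** Fix $N\ge1$. Let $(y_\beta)$ list the real and imaginary parts of all $b_I$ with $|I|=N$. Reversing a word replaces $b_I$ by $b_I^*$, so
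$$\sum_\beta y_\beta\otimes y_\beta=\sum_{|I|=N}b_I\otimes b_I^*.$$
Thus $x\mapsto\sum_\beta y_\beta xy_\beta$ is the $N$-th power of the unital trace-preserving map $x\mapsto\sum_ib_ixb_i$. From (G1), (G2) and the Cauchy–Schwarz inequality we get, for $x,x'\in B$,
$$\Big|\sum_\beta\tau(y_\beta xy_\beta x')-\tau(x)\tau(x')\Big|\le\theta^N\|x\|\|x'\|,\tag{9}$$
$$\Big|\sum_\beta\tau(y_\beta x)\,\tau(y_\beta x')\Big|\le\theta^N\|x\|\|x'\|.\tag{10}$$
Since $\sum_\beta\|y_\beta\|_2^2=1$, condition (RD) gives
$$1\le K_N:=\sum_\beta\|y_\beta\|^2\le C^2(1+N)^{2\alpha}.\tag{11}$$

Let $g_\beta$ be independent standard real Gaussian variables, and put
$$s_N=\sum_\beta g_\beta y_\beta.$$
This is a random self-adjoint element of $\mathcal B_N$. We realize all the $s_N$ on one probability space.

**Step 2: moments.** A *trace monomial* $T$ of degree $d$ is a finite product of expressions $\tau(a_0Ya_1\cdots Ya_k)$, with coefficients $a_i\in B$, in which the variable $Y$ occurs $d$ times in total. Let $|T|$ be the product of the norms of all its coefficients. We claim that
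$$|\mathbb E\,T(s_N)-T(s)|\le\theta^N(dK_N)^d\,|T|.\tag{12}$$

If $d=0$, the left side is zero. If $d$ is odd, both terms vanish by symmetry. So let $d=2p$ with $p\ge1$.

Let $s^{(1)},s^{(2)},\dots$ be a free standard semicircular family, free from $B$. Let $D$ be a trace monomial in variables $Y_1,\dots,Y_p$, each occurring exactly twice. Put
$$v(D)=\sum_{\beta_1,\dots,\beta_p}D(y_{\beta_1},\dots,y_{\beta_p}),\qquad v_0(D)=D(s^{(1)},\dots,s^{(p)}).$$

If both occurrences of $Y_p$ lie in one trace, write that trace as $\tau(Y_pxY_px')$ and replace it by $\tau(x)\tau(x')$. Call the result $D'$. If they lie in different traces, put $D'=0$. In both cases $|D'|\le|D|$, and freeness gives $v_0(D)=v_0(D')$.

Fix $\beta_1,\dots,\beta_{p-1}$ and apply (9) or (10) to the sum over $\beta_p$. The error is at most $\theta^N|D|\prod_{i<p}\|y_{\beta_i}\|^2$. Summing over the remaining indices gives
$$|v(D)-v(D')|\le\theta^NK_N^{p-1}|D|.$$
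By induction on $p$,
$$|v(D)-v_0(D)|\le p\,\theta^NK_N^{p-1}|D|.\tag{13}$$

For a pairing $\pi$ of the $2p$ occurrences of $Y$ in $T$, let $T_\pi$ be obtained by giving each pair its own variable. Wick's formula gives $\mathbb E\,T(s_N)=\sum_\pi v(T_\pi)$.

We also have $T(s)=\sum_\pi v_0(T_\pi)$. To see this, replace $s$ by $M^{-1/2}(s^{(1)}+\dots+s^{(M)})$, which has the same joint distribution with $B$, and expand. Terms in which some index occurs exactly once vanish. Each pairing arises from $M(M-1)\cdots(M-p+1)$ terms. The remaining terms are uniformly bounded, and there are $O(M^{p-1})$ of them. Dividing by $M^p$ and letting $M\to\infty$ gives the formula.

There are at most $d^p$ pairings, so (13) implies (12).

**Step 3: traces and norms.** Let $f$ be a noncommutative polynomial in $b_1,\dots,b_r$ and $Y$, of total degree at most $e$, where $e\ge1$. Let $L\ge1$ bound the sum of the absolute values of its scalar coefficients. Note that $\|b_i\|\le1$ and $f(s_N)\in\mathcal B_{eN}$.

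The expression $|\tau(f(Y))-\tau(f(s))|^2$ is a fixed linear combination of trace monomials, and it vanishes at $Y=s$. By (11) and (12), its expectation at $Y=s_N$ is at most $\theta^N$ times a polynomial in $N$. This is summable, so almost surely
$$\tau(f(s_N))\longrightarrow\tau(f(s)).\tag{14}$$

Now put $p=\lfloor\sqrt N\rfloor$ and $w_N=f(s_N)^*f(s_N)$. By (RD),
$$\|f(s_N)\|^{4p}=\|w_N^p\|^2\le C^2(1+2peN)^{2\alpha}\,\tau(w_N^{2p}).$$
By (12),
$$\mathbb E\,\tau(w_N^{2p})\le\|f(s)\|^{4p}+\theta^NL^{4p}(4peK_N)^{4pe}.$$
By (11), the last term is $\theta^N\exp(O(\sqrt N\log N))$. For any fixed $R>\|f(s)\|$, Markov's inequality therefore gives
$$\mathbb P\big(\|f(s_N)\|\ge R\big)\le C^2(1+2peN)^{2\alpha}\Big[\big(\|f(s)\|/R\big)^{4p}+\theta^N\exp\big(O(\sqrt N\log N)\big)\Big].$$
This is summable in $N$. By the Borel–Cantelli lemma, almost surely
$$\limsup_N\|f(s_N)\|\le\|f(s)\|.\tag{15}$$

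**Step 4: the embedding.** Fix an outcome for which (14) and (15) hold for all the countably many $f$ with coefficients in $\mathbb Q+i\mathbb Q$. Let $\omega$ be a nonprincipal ultrafilter on $\mathbb N$.

By (15), the assignment $f(s)\mapsto(f(s_N))_N$ is well defined and contractive. It extends to a unital \*-homomorphism
$$B*C^*(1,s)\longrightarrow B^\omega,$$
which is the diagonal embedding on $B$. By (14) it preserves the trace. The free product trace is faithful, so the homomorphism is injective. By [Ro, Theorem 2.6], $(B,\tau)$ is selfless. ∎

## 6. Proof of Theorem 2

**(a)** Apply Theorem 5 to $(A_r(n),h)$ with generators $b_{ij}=p_{ij}/\sqrt n$. Their squares sum to $1$.

Brannan [Br, Section 4] proved the rapid decay property for all $n\ge5$. It says that there are constants $C,\alpha$ such that $\|x\|\le C(1+k)^\alpha\|x\|_2$ whenever $x\in A_r(n)$ lies in the span of the coefficients of $u^{(0)},\dots,u^{(k)}$. This span is $\mathcal B_k$, so (RD) holds.

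Theorem 3 gives (G1) and (G2) with $\theta=4/n<1$. Hence $(A_r(n),h)$ is selfless. The other C\*-algebraic assertions follow from [Ro, Theorem 3.1].

For $x\in L^\infty(S_n^+)$, Theorem 3(i), extended to $L^2(h)$, gives
$$\sum_{i,j}\|p_{ij}x-xp_{ij}\|_2^2=2n\|x\|_2^2-2h(x^*\Phi(x))\ge2(n-4)\,\|x-h(x)1\|_2^2.$$
So the centre is trivial, and every bounded central sequence is asymptotically scalar. The algebra is infinite-dimensional and has a faithful normal tracial state, so it is a full $\mathrm{II}_1$ factor.

**(b)** By [Vo], every element of $K_0(A_r(n))$ has the form $x=\sum m_{ij}[p_{ij}]$, and then $h_*(x)=\frac1n\sum m_{ij}$.

If $x$ is the class of a nonzero projection, then $h_*(x)>0$ because $h$ is faithful. Conversely, suppose $h_*(x)>0$, and write $x=[P]-[P']$. By strict comparison, $P'$ is equivalent to a subprojection of $P$. Hence $x\ge0$.

Stable rank one implies cancellation [Bl, Proposition 6.5.1]. It also implies that $U/U_0\to K_1$ is an isomorphism [Ri, Theorem 2.10]. ∎

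**Remark.** For $n\ge5$, the class $2[p_{11}]-[p_{12}]$ is positive in $K_0(A_r(n))$ by Theorem 2(b). It is not positive in $K_0(A(n))$, by Theorem 1(a). So Voigt's isomorphism $K_0(A(n))\to K_0(A_r(n))$ is not an order isomorphism for any $n\ge5$.
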